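# Local monodromy and the extension of curves over normal schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a hyperbolic curve over the function field of a normal noetherian scheme $S$, in any characteristic. We show that the moduli map of $C$ is defined at $s\in S$ if and only if the local pro-$\ell$ monodromy group at $s$ is an $\ell$-adic Lie group, or equivalently contains no non-abelian free subgroup. This gives a monodromy criterion for extension as a stable curve. For extension as a smooth curve, we show that outside codimension one a two-step nilpotent quotient of the fundamental group suffices, and that this is optimal.

## 1. Introduction

Fix a prime $\ell$ and integers $g,n\ge0$ with $2g-2+n>0$. All schemes are over $\mathbb Z[1/\ell]$. The questions below are local on the base, so this is no restriction. Let $\mathcal M_{g,n}\subset\overline{\mathcal M}_{g,n}$ be the stacks of smooth and stable pointed curves, and $M_{g,n}\subset\overline M_{g,n}$ their coarse spaces.

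Let $K$ be a field with absolute Galois group $G_K$, and let $C\in\mathcal M_{g,n}(K)$. Write $H^1(C)=H^1(C_{\bar K},\mathbb Q_\ell)$ for the cohomology of the proper curve. Let $\pi$ be the pro-$\ell$ fundamental group of $C_{\bar K}$ minus the marked points, and let
$$\rho:G_K\to \operatorname{Out}(\pi)$$
be the outer representation. The weight filtration of $\pi$ begins with $W^2=\ker(\pi\to H_1(C_{\bar K},\mathbb Z_\ell))$ and $W^3=\overline{[\pi,W^2]}$. For $n\le1$ it is the lower central series.

Suppose $K$ is the function field of a normal integral noetherian scheme $S$. For $s\in S$, let $K_s$ be the fraction field of the strict henselization $\mathcal O^{\rm sh}_{S,s}$. The **local monodromy group** at $s$ is
$$I_s=\rho(G_{K_s})\subset\operatorname{Out}(\pi).$$
If $\rho$ factors through $\pi_1(S)$, then every $I_s$ is trivial.

### Known results

*Smooth extension.*

- In dimension one, $C$ has good reduction at $s$ if and only if $I_s=1$ (Oda and Tamagawa, see [T1, Thm. 5.3]). For regular $S$, extension in codimension one suffices (Moret-Bailly [MB]).
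- For excellent normal $S$, Stix [St] proved that $C$ extends if its monodromy factors through $\pi_1(S)$. He needs one prime in characteristic zero, and all pairs of large primes in general.
- Boggi [Bo, §2] refined this to one prime and, for $g\geq 2$, to the three-step quotient $\pi/W^4$. In characteristic zero he also studied two-step monodromy, obtaining a curve of compact type over a modification of $S$.

*Stable extension.*

- De Jong–Oort [dJO] and Mochizuki [M2] proved extension theorems over regular bases with normal crossings boundary and over log regular bases, respectively.
- For normal varieties over $\mathbb C$, Cautis [Ca] proved that the map to $\overline M_{g,n}$ extends exactly where the topological local monodromy is virtually abelian. He deduced a criterion for extension as a stable curve.

### New results

In Theorems A and B, $S$ is any normal integral noetherian scheme with function field $K$, $C\in\mathcal M_{g,n}(K)$, and $s\in S$.

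**Theorem A.** *(1) The following are equivalent.*

- *(a) The moduli map $\operatorname{Spec}K\to\overline M_{g,n}$ extends to a neighbourhood of $s$.*
- *(b) $I_s$ has an open subgroup isomorphic to $\mathbb Z_\ell^r$ with $r\le 3g-3+n$.*
- *(c) $I_s$ is virtually solvable.*
- *(d) $I_s$ contains no non-abelian free subgroup.*
- *(e) $I_s$ is an $\ell$-adic Lie group.*

*(2) The curve $C$ extends to a stable pointed curve near $s$ if and only if these conditions hold and $I_s$ acts unipotently on $H^1(C)$.*

This replaces the triviality of monodromy in Stix's theorem by much weaker conditions. It also extends Cautis's theorem from complex varieties to all normal noetherian schemes, including those of positive and mixed characteristic. To my knowledge, (e)⇒(a) is new even over $\mathbb C$.

**Theorem B.** *Suppose $C$ has good reduction at every codimension one point of $S$. The following are equivalent.*

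- *(i) $C$ extends to an object of $\mathcal M_{g,n}$ near $s$.*
- *(ii) $I_s$ has trivial image in $\operatorname{Out}(\pi/W^3)$.*
- *(iii) $I_s$ satisfies one of (b)–(e) and acts unipotently on $H^1(C)$.*

*For $g\ge3$, one cannot replace $W^3$ by $W^2$.*

Together with the one-dimensional criteria, Theorem B implies the extension criteria of Stix and Boggi, without excellence. It shows that the third nilpotent step is needed only in codimension one.

Theorem A rests on a global result. Each open subgroup $H\subset\pi$ defines a smooth proper curve $C_H\to C_{\bar K}$, which has a model over a finite extension $K'/K$. Put $V_H=H_1(C_H,\mathbb Q_\ell)$. Let $\mathfrak g_H\subset\operatorname{End}V_H$ be the Lie algebra of the image of $G_{K'}$; it does not depend on the model. Define
$$d(C/K)=\sup_H\ \dim\big(\mathfrak g_H/\operatorname{rad}\mathfrak g_H\big).$$

**Theorem C.** *Let $K$ be finitely generated over an algebraically closed field $k$. Suppose $C\in\mathcal M_{g,n}(K)$ is non-isotrivial, meaning that the pointed curve $C_{\bar K}$ is not defined over $k$. Then $d(C/K)=\infty$. In particular, $\rho(G_K)$ is not an $\ell$-adic Lie group, and it contains a non-abelian free subgroup.*

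**Sources of ideas.** Taking the closure of the graph of the moduli map follows [MB], [St] and [Ca]. Raynaud's theta divisor and torsion point count [Ra] were applied to isotriviality by Tamagawa [T2], Saïdi [Sa], Stix and Tsuzuki [Ts]. Detecting a Chern class in the cohomology of the monodromy group was proposed by Stix and used by Boggi. The main additional ingredients here are an $\mathfrak{sl}_2$ argument (§3.3), a finiteness property of Newton slopes (§3.4), and a combination of the Hain–Reed formula with the negativity lemma (§5).

## 2. Quoted results

**(Q1) Outer monodromy.** A family in $\mathcal M_{g,n}(B)$, with $B$ connected, has an outer representation $\pi_1(B)\to\operatorname{Out}(\pi)$, compatible with base change [St, §2]. The kernel of $\operatorname{Out}(\pi)\to GL(\pi^{\rm ab}/\ell)$ is pro-$\ell$.

**(Q2) Degeneration** ([M1, §3], [M3, Prop. 2.5, Ex. 2.10], [SGA7, IX]). Suppose $C$ has a stable pointed model over a discrete valuation ring, with geometric special fibre $C_0$. Then inertia acts unipotently on $H^1(C)$. The group $\pi$ is the pro-$\ell$ admissible fundamental group of $C_0$. The stable reduction of $C_H$, marked by the preimages of the marked points, is the corresponding admissible cover $C_{0,H}$. If $D$ is a component of the normalization of $C_0$, marked by its special points, then its pro-$\ell$ fundamental group $\pi_D$ injects into $\pi$.

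Let $n=0$. Let $V_H^{\rm edge}\subset V_H^{\rm vert}\subset V_H=H^{\rm ab}\otimes\mathbb Q_\ell$ be the spans of the subgroups attached to the nodes and to the components of $C_{0,H}$. Then $V_H/V_H^{\rm vert}$ is the first homology of the dual graph. The Lie algebra of inertia is spanned by an operator $N_H$ with
$$\operatorname{im}N_H=V_H^{\rm edge},\qquad \ker N_H=V_H^{\rm vert}.$$

**(Q3) Mochizuki's graphicity criterion** [M4, Thm. 1.6(ii)]. In (Q2) with $n=0$, suppose $\gamma\in\operatorname{Aut}(\pi)$ maps $V_H^{\rm edge}$ onto $V_{\gamma H}^{\rm edge}$ and $V_H^{\rm vert}$ onto $V_{\gamma H}^{\rm vert}$ for every open $H$. Then $\gamma$ comes from an automorphism of the graph of groups of $C_0$. In particular, it has finite order on $V_\pi/V_\pi^{\rm vert}$. (The source uses the corresponding submodules of $H^{\rm ab}$. They are saturated, so the two formulations agree.)

**(Q4) Semisimplicity** [De, 1.3.9, 3.4.1(iii)]. If $K$ is the function field of a curve over $\overline{\mathbb F}_p$, then every $\mathfrak g_H$ is semisimple.

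**(Q5) Raynaud's theorem** [Ra, Thm. 4.1.1]. Let $Y$ be a smooth proper curve of genus at least $2$ over $\overline{\mathbb F}_p$. For $L$ outside a proper closed subset $\Theta\subset\operatorname{Pic}^0Y$, the Frobenius map $\mathrm{Fr}_L:H^1(Y,L)\to H^1(Y,L^p)$ is bijective.

**(Q6) Positivity.** The Hodge class $\lambda$ is ample on the coarse moduli space of principally polarized abelian varieties [FC, V.2]. So $\deg\lambda\ge0$ for a family of compact type over a proper curve. By Torelli, $\deg\lambda>0$ if the family is smooth, unmarked and non-isotrivial.

**(Q7) The Hain–Reed formula** ([HR]; see also [Ha]). Let $\mathcal M_g^{\rm ct}$ be the stack of stable curves of compact type, with boundary classes $\delta_h$. Put
$$\mu=(8g+4)\lambda-\sum_{h=1}^{\lfloor g/2\rfloor}4h(g-h)\delta_h\ \in H^2(\mathcal M_g^{\rm ct}(\mathbb C),\mathbb Q).$$
Let $g\ge3$. Let $\mathbb H$ be the first rational homology of a genus $g$ surface, and let $q$ be a nonzero $Sp$-invariant alternating form on $\mathbb V=\Lambda^3\mathbb H/\mathbb H$. Let $\nu\in H^1(\mathcal M_g^{\rm ct}(\mathbb C),\mathbb V)$ be the unique class restricting to the Johnson homomorphism on the Torelli group. Then $q(\nu\cup\nu)$ is a nonzero rational multiple of $\mu$. (The sources express this as the Chern class of the biextension bundle of the Ceresa cycle.) For $g=2$, we have $\mu=0$ by Mumford's relation $10\lambda=\delta_0+2\delta_1$.

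## 3. Proof of Theorem C

### 3.1. The invariant $d$

Here $K$ is any field. By Levi's theorem, $\dim(\mathfrak g/\operatorname{rad}\mathfrak g)$ does not increase on passing to a subquotient of $\mathfrak g$. For $H'\subset H$, the surjection $V_{H'}\to V_H$ induces a surjection $\mathfrak g_{H'}\to\mathfrak g_H$. So $d$ can be computed using characteristic open subgroups. It is unchanged by finite extension of $K$.

Put $\Gamma=\rho(G_K)$ and let $\widetilde\Gamma\subset\operatorname{Aut}(\pi)$ be its preimage. This is the image of the fundamental group of the punctured curve over $K$, acting by conjugation. For characteristic $H$, let $A_H$ be the image of $\widetilde\Gamma$ in $GL(V_H)$. Then $\operatorname{Lie}A_H=\mathfrak g_H$. The inner automorphisms have finite image $B_H\subset A_H$, and $\Gamma$ surjects onto $A_H/B_H$. For $n=0$ it follows that $d$ depends only on the pair $(\pi,\Gamma)$.

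**Lemma 3.1.** *If $d(C/K)=\infty$, then $\Gamma$ is not an $\ell$-adic Lie group, and it contains a non-abelian free subgroup.*

*Proof.* The Lie quotients $A_H/B_H$ have unbounded dimension, which gives the first claim. Some $A_H$ is not virtually solvable, so it contains a non-abelian free group by the Tits alternative. This group meets $B_H$ trivially, and it lifts to $\Gamma$. ∎

It remains to prove that $d(C/K)=\infty$ in Theorem C.

### 3.2. Reductions

**Step 1: we may assume $n=0$.** We use Parshin's trick. If $n>0$, the loops around the marked points have infinite order in $\pi$. So some Galois cover $C_H$ has ramification index at least $4$ above each marked point. By Riemann–Hurwitz it has genus at least $2$.

If $C_H$ were defined over $k$, so would be its automorphisms, and hence the quotient $C_{\bar K}$ with its branch points. So the unmarked curve $C_H$ is non-isotrivial. It suffices to treat this curve.

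**Step 2: we may assume $k=\overline{\mathbb F}_p$ and $K=k(T)$ for a smooth proper curve $T$.** Spread $C$ out over a smooth $k$-variety. Restrict it to a smooth curve $T^\circ$ on which the moduli map is non-constant. This can only shrink $\Gamma$. After a finite cover, the $\ell$-torsion of the Jacobian is constant, and the family extends to a stable curve $X\to T$ over the compactification. If $X\to T$ is smooth, take $T^\circ=T$.

Spread these data out over a finitely generated $\mathbb Z[1/\ell]$-subalgebra of $k$, with $T\setminus T^\circ$ a union of disjoint sections. Pass to the strict henselization at a closed point. The outer monodromy is pro-$\ell$ by (Q1). Each geometric fibre of $T^\circ$ has the same pro-$\ell$ fundamental group as the total space [SGA1, XIII, §2]. So the special and generic fibres give the same pair $(\pi,\Gamma)$.

The special fibre is non-isotrivial. Indeed, a singular fibre of $X\to T$ persists under specialization. If there is none, the inequality $\deg\lambda>0$ persists.

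**Step 3.** Suppose for a contradiction that $d<\infty$. By (Q4), the dimensions of the $\mathfrak g_H$ are bounded. Replace $C$ by a Galois cover $C_H$ for which this dimension is maximal, and $T$ by a finite cover. The new curve is non-isotrivial, as in Step 1. With $\mathfrak s=\mathfrak g_\pi$, we now have
$$\mathfrak g_H\xrightarrow{\ \sim\ }\mathfrak s\quad\text{for every open }H\subset\pi.\tag{$*$}$$
This property survives further replacements of the same kind. Let $f:X\to T$ be the stable model.

### 3.3. First case: $f$ has a singular fibre

We may assume that the dual graph of this fibre is not a tree. If it is a tree, it has two leaves, both of positive genus. Take an étale $\mathbb Z/\ell$-cover that is nontrivial on exactly these two components. Its dual graph has first Betti number $\ell-1$. By (Q2) we may replace $C$ by the corresponding cover.

Fix a place of $\bar K$ above this fibre and use the notation of (Q2). Then $N=N_\pi\in\mathfrak s$ is nonzero and $N^2=0$. By Jacobson–Morozov, $N$ belongs to an $\mathfrak{sl}_2$-triple in $\mathfrak s$ with $[h,N]=2N$. Since $N^2=0$, the module $V_\pi$ is a sum of trivial and standard representations. So $h$ acts by $-1$ on the nonzero space $V_\pi/\ker N$.

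For small nonzero $c\in\mathbb Z_\ell$, choose $\gamma\in\widetilde\Gamma$ acting on $V_\pi$ as $\exp(ch)$. It normalizes the line $\mathbb Q_\ell N$.

For characteristic $H$, the isomorphism $(*)$ is $\widetilde\Gamma$-equivariant and sends $\mathbb Q_\ell N_H$ to $\mathbb Q_\ell N$. Hence $\gamma$ normalizes $\mathbb Q_\ell N_H$. It therefore preserves $V_H^{\rm edge}$ and $V_H^{\rm vert}$.

An arbitrary open $H$ contains a characteristic open $H'$, and the edge and vertex spaces of $H'$ surject onto those of $H$ and of $\gamma H$. So (Q3) applies, and $\gamma$ has finite order on $V_\pi/\ker N$. But it acts there by $\exp(-c)$, which has infinite order. This is a contradiction.

### 3.4. Second case: $f$ is smooth

For a smooth proper curve $Y$ over $k=\overline{\mathbb F}_p$, put
$$\varepsilon(Y)=\sum_\sigma\sigma(1-\sigma),$$
where $\sigma\in[0,1]$ runs over the Newton slopes of its Jacobian, with multiplicity.

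Let $\Omega$ be the set of nontrivial places of $\bar K$ over $k$. By (Q2), every $C_H$ has a smooth reduction $C_{H,w}$ at every $w\in\Omega$. Write $C_w$ for the reduction of $C$.

**Lemma 3.2.** *Under $(*)$, the functions $w\mapsto\varepsilon(C_{H,w})$, for all open $H\subset\pi$, span a finite-dimensional space of functions $\Omega\to\mathbb Q$.*

*Proof.* Choose a homomorphism $v:\overline{\mathbb Q}_\ell^{\times}\to\mathbb Q$ that extends a $p$-adic valuation of $\overline{\mathbb Q}$, with $v(p)=1$. Let $\mathbf S$ be the simply connected semisimple group over $\overline{\mathbb Q}_\ell$ with Lie algebra $\mathfrak s\otimes\overline{\mathbb Q}_\ell$. Fix a maximal torus $\mathbf T$.

Descend $C$ to a global field $K_0$ with $K_0k=K$. Let $G\subset G_{K_0}$ be an open subgroup acting on $\operatorname{Lie}\mathbf S$ by inner automorphisms. Say that an element of $G$ has degree $e$ if it acts on $k$ by $x\mapsto x^{p^e}$.

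For each $w\in\Omega$ choose:

- a Frobenius element $\phi_w\in G$ at $w$, of degree $e_w\ge1$;
- an element $s_w\in\mathbf S$ inducing the same automorphism of $\operatorname{Lie}\mathbf S$;
- an element $a_w\in\mathbf T$ conjugate to the semisimple part of $s_w$.

Define $\xi_w\in\operatorname{Hom}(X^*(\mathbf T),\mathbb Q)$ by $\xi_w(\chi)=v(\chi(a_w))/e_w$. These choices do not involve $H$. It suffices to show that, for each $H$, the number $\varepsilon(C_{H,w})$ is a polynomial of degree at most two in $\xi_w$.

Fix $H$ and extend scalars to $\overline{\mathbb Q}_\ell$. By $(*)$, the action of $\mathfrak g_H$ integrates to a representation $r:\mathbf S\to GL(V_H)$. Let $G'\subset G$ be an open subgroup over whose fixed field the cover is defined, and let $\varrho$ be its action on $V_H$. Since $\varrho(G'\cap G_K)$ has Lie algebra $\mathfrak g_H$, we may shrink $G'$ so that $\varrho(G'\cap G_K)\subset r(\mathbf S)$.

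Choose $\phi_0\in G'$ of integer degree $e_0\ge1$. It acts on $\operatorname{Lie}\mathbf S$ by an inner automorphism. So $\varrho(\phi_0)=r(s_0)z$, where $z$ centralizes $r(\mathbf S)$.

Given $w$, choose $m,j\ge1$ with $\phi_w^m\in G'$ and $me_w=je_0$. Then $\phi_w^m\phi_0^{-j}\in G'\cap G_K$. Hence
$$\varrho(\phi_w^m)=r(s')z^j\quad\text{for some }s'\in\mathbf S.$$
Comparing the actions on $\mathfrak g_H\cong\mathfrak s$ shows that $s'$ equals $s_w^m$ times a central element, which has finite order.

Decompose $V_H$ into generalized eigenspaces of $z$, and each of these into weight spaces of $\mathbf T$. This gives a multiset of pairs $(\alpha,\chi)$ of an eigenvalue and a weight, independent of $w$. The slopes of $C_{H,w}$ are the valuations of the eigenvalues of $\varrho(\phi_w^m)$, divided by $me_w$. They are therefore the numbers
$$\xi_w(\chi)+v(\alpha)/e_0 .$$
These are affine functions of $\xi_w$, which proves the lemma. ∎

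Let $Y/k$ have genus $g\geq2$, and let $L\in\operatorname{Pic}^0Y$ have order $\ell^m>1$. Let $Y_L$ be the associated connected cyclic étale cover. Call $L$ **good** if $\mathrm{Fr}_{L^a}$ is bijective for every $a$ prime to $\ell$. Then
$$L\text{ is good}\iff\varepsilon(Y_L)=\varepsilon(Y_{L^\ell}).\tag{1}$$
To see this, write $\operatorname{Jac}Y_L$ up to isogeny as $\operatorname{Jac}Y_{L^\ell}\times P$. The equality in (1) says that $P$ is ordinary. Equivalently, the difference of the $p$-ranks of the two covers equals the difference of their genera. Since $H^1(Y_L,\mathcal O)=\bigoplus_{a\in\mathbb Z/\ell^m}H^1(Y,L^a)$, this says that Frobenius is bijective on the sum of the terms with $\ell\nmid a$.

**Lemma 3.3** (compare [Ra, §4.3]). *For fixed $Y$, the proportion of line bundles of order $\ell^m$ that are not good tends to $0$ as $m\to\infty$.*

*Proof.* Put $J=\operatorname{Pic}^0Y$ and $b=\ell^m$. Embed $J$ by a symmetric very ample line bundle $\mathcal L$. The pullbacks under $[b]$ of hyperplanes through $0$ form a subsystem of $|\mathcal L^{b^2}|$ with finite base locus $J[b]$. Cutting each component of $\Theta$ with general members gives $\#(\Theta\cap J[b])=O(b^{2g-2})$.

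If $L$ of order $b$ is not good, some generator of $\langle L\rangle$ lies in $\Theta$, by (Q5). So there are $O(b^{2g-1})$ such $L$. The total number of elements of order $b$ is $(1-\ell^{-2g})b^{2g}$. ∎

By Lemma 3.2 there is a finite set $\Sigma\subset\Omega$ such that any function in the span that vanishes on $\Sigma$ vanishes everywhere. Reduction is bijective on $\ell$-power torsion. So by Lemma 3.3 some $L\in\operatorname{Pic}^0C_{\bar K}$ of order $\ell^m>1$ has a good specialization $L_w$ at every $w\in\Sigma$.

By (1), the function
$$w\mapsto\varepsilon\big((C_w)_{L_w}\big)-\varepsilon\big((C_w)_{L_w^\ell}\big)$$
vanishes on $\Sigma$, and hence on $\Omega$. So $L_w$ is good for every $w$.

After a finite cover of $T$, extend $L$ to a torsion line bundle on $X$. It is nontrivial on each fibre. So $f_*L=0$, and $R^1f_*L$ is a vector bundle of rank $g-1$ whose formation commutes with base change. Riemann–Roch on $X$ and on $T$ gives
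$$(g-1)(g_T-1)-\deg R^1f_*L=\chi(X,L)=\chi(X,\mathcal O_X)=(g-1)(g_T-1)+\deg\lambda .$$
Thus $\deg R^1f_*L=-\deg\lambda$. The same holds for $L^p$.

Every $L_w$ is good, so the Frobenius map
$$\mathrm{Fr}_T^*R^1f_*L\longrightarrow R^1f_*L^p$$
is an isomorphism. Comparing degrees gives $p\deg\lambda=\deg\lambda$. This contradicts (Q6) and proves Theorem C. ∎

## 4. Proof of Theorem A

Put $R=\mathcal O^{\rm sh}_{S,s}$. An extension over $R$, of the moduli map or of the curve, spreads out to an étale neighbourhood $S'\to S$ of $s$. It then descends to the image of $S'$. For the map this follows from separatedness. For the curve, the generic descent datum extends over the normal scheme $S'\times_SS'$, because Isom schemes of stable curves are finite.

So in §§4–5 we assume that $S=\operatorname{Spec}R$ is strictly local, with closed point $s$ and residue field $k$. Then $I_s=\rho(G_K)$.

Let $Z\subset\overline M_{g,n}\times S$ be the closure of the moduli point. It is integral, and projective and birational over $S$. If the closed fibre $Z_s$ is finite, then $Z\to S$ is finite, hence an isomorphism by normality. So (a) holds if and only if $Z_s$ is finite.

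We use the following standard fact.

**(V)** *A noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field, with finitely generated residue field extension.*

Indeed, blow up the maximal ideal, localize at a generic point of the exceptional divisor, normalize, and apply the Krull–Akizuki theorem.

**Proposition 4.1.** *If (a) fails, then $d(C/K)=\infty$.*

*Proof.* Choose a non-closed point $z\in Z_s$ and apply (V) to $\mathcal O_{Z,z}$. We obtain a discrete valuation ring $O$ of $K$ whose residue field $F$ is finitely generated over $k$. The geometric stable reduction $C_0$ of $C$ at $O$ is not defined over $\bar k$.

A stable curve is obtained by gluing its pointed normalized components. So one of them, say $D$, is not defined over $\bar k$. It is a hyperbolic curve over a finite extension of $F\bar k$, and Theorem C applies to it. It therefore suffices to show that, for each open $U\subset\pi_D$, the Lie algebra $\mathfrak g_U$ of $D_U$ is a subquotient of some $\mathfrak g_H$.

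By the injectivity in (Q2), there is an open $H\subset\pi$ with $H\cap\pi_D\subset U$. Some normalized component $D'$ of $C_{0,H}$ then dominates $D_U$. This gives maps on geometric $\ell$-adic cohomology
$$H^1(C_H)\hookleftarrow H^1(C_{0,H})\twoheadrightarrow H^1(D')\hookleftarrow H^1(D_U).$$
Choose a finite extension $K'$ of the completion of $K$ over which $C_H$ has a stable pointed model, and over whose residue field $F'$ the curves and maps above are defined. The displayed maps are then $G_{K'}$-equivariant. The group $G_{K'}$ surjects onto $G_{F'}$, which equals $G_{F'\bar k}$ because $k$ is separably closed. Hence $\mathfrak g_U$ is a subquotient of $\mathfrak g_H$. ∎

**Lemma 4.2.** *If $C$ has a stable model over $R$, then $I_s$ is abelian, satisfies (b), and acts unipotently on $H^1(C)$.*

*Proof.* The model is pulled back from a strict localization $Q$ of $\overline{\mathcal M}_{g,n}$. The scheme $Q$ is regular. The locus $Q^\circ$ of smooth curves is the complement of a normal crossings divisor with at most $3g-3+n$ branches.

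The generic points of the branches have characteristic zero, so all covers of $Q^\circ$ are tame. By Abhyankar's lemma [SGA1, XIII, §5], $\pi_1(Q^\circ)$ is abelian and generated by the procyclic inertia groups of the branches. Each of them acts unipotently by (Q2). The group $I_s$ is a closed subgroup of the image of $\pi_1(Q^\circ)$, and it is virtually pro-$\ell$ by (Q1). The claims follow. ∎

**Lemma 4.3.** *If (a) holds, then $C$ acquires a stable model over the normalization of $R$ in a finite Galois extension of $K$. If moreover $I_s$ acts unipotently on $H^1(C)$, then $C$ has a stable model over $R$.*

*Proof.* Let $C_x$ be the stable curve over $\bar k$ given by the image $x$ of $s$, and put $G=\operatorname{Aut}(C_x)$. Over the strict localization of $\overline M_{g,n}$ at $x$, the stack is $[Q/G]$. Here $Q$ is the strict localization of the stack, and it is finite over that of the coarse space [Ol, §11.3].

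The curve $C$ thus gives a $G$-torsor over $K$ with an equivariant map to $Q$. Let $\operatorname{Spec}K'$ be a component of the torsor, with Galois group $\Delta\subset G$. The normalization $R'$ of $R$ in $K'$ is finite over $R$ and strictly local. By finiteness and normality, the map extends to a $\Delta$-equivariant local map $\operatorname{Spec}R'\to Q$.

This gives a stable model over $R'$. The group $\Delta$ acts on its geometric special fibre through the inclusion $\Delta\subset\operatorname{Aut}(C_x)$.

The specialization map $H^1(C_x)\to H^1(C)$ is injective [SGA1, X, 2.4]. It is $G_K$-equivariant, where $G_K$ acts on the source through $\Delta$. If $I_s$ acts unipotently, the finite group $\Delta$ therefore acts trivially on $H^1(C_x)$.

But $\operatorname{Aut}(C_x)$ acts faithfully on $H^1(C_x)$. Forgetting marked points is injective on automorphism groups and does not change $H^1$, so it suffices to check this for the types $(0,3)$, $(1,1)$ and $(g,0)$. The first two are clear. The third follows from [DM, Thm. 1.13] and the density of $\ell$-power torsion in the generalized Jacobian. Hence $\Delta=1$. ∎

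We can now conclude. Lemma 4.3, followed by Lemma 4.2 over $R'$, gives (a)⇒(b). The implications (b)⇒(c)⇒(d) and (b)⇒(e) are clear. If (a) fails, then (d) and (e) both fail, by Proposition 4.1 and Lemma 3.1. This proves (1). Part (2) follows from Lemmas 4.2 and 4.3. ∎

## 5. Proof of Theorem B

If (i) holds, then $I_s=1$, so (ii) and (iii) hold. If (iii) holds, Theorem A gives a stable model. Its locus of singular fibres is the support of a Cartier divisor and contains no codimension one point. So that locus is empty, and (i) holds. It remains to prove (ii)⇒(i).

### 5.1. Two lemmas

Let $n=0$. A separating Dehn twist acts trivially on $\pi/W^3$, since it is the identity on one side of the curve and conjugation by an element of $W^2$ on the other. By purity of the branch locus, the universal outer action therefore gives a representation
$$\rho_3:\pi_1(\mathcal M_g^{\rm ct})\to\operatorname{Out}(\pi/W^3).$$

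**Lemma 5.1.** *Let $T$ be a smooth proper connected curve over an algebraically closed field $\kappa$. If $T\to\mathcal M_g^{\rm ct}$ is a morphism and $\rho_3$ is trivial on $\pi_1(T)$, then*
$$\sum_h4h(g-h)\deg_T\delta_h=(8g+4)\deg_T\lambda .$$

*Proof.* Let $\Lambda$ be the strict henselization of $\mathbb Z[1/\ell]$ at the geometric point $\operatorname{Spec}\kappa$, and embed $\Lambda$ in $\mathbb C$. It contains all $\ell$-power roots of unity, so we ignore Tate twists. The stack $\mathcal M^{\rm ct}_{g,\Lambda}$ is the complement of a relative normal crossings divisor in a smooth proper Deligne–Mumford stack. Local acyclicity and proper base change give
$$H^2(\mathcal M^{\rm ct}_{g,\Lambda},\mathbb Q_\ell)\cong H^2(\mathcal M_g^{\rm ct}(\mathbb C),\mathbb Q_\ell).\tag{2}$$
For $g=2$ the lemma now follows from (Q7). Assume $g\ge3$.

Over $\Lambda$, the representation $\rho_3$ takes values in the subgroup $\mathcal G\subset\operatorname{Out}(\pi/W^3)$ that acts symplectically on $\pi/W^2$. The kernel of this action is the abelian group
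$$A=\operatorname{Hom}(\pi/W^2,\,W^2/W^3)\big/(\pi/W^2).$$
The Johnson homomorphism is the map from the Torelli group to $A$. Its image spans the summand $\mathbb V\otimes\mathbb Q_\ell$ of $A\otimes\mathbb Q_\ell$ [Jo].

Let $\iota\in\mathcal G$ be the class of a hyperelliptic involution. It acts by $-1$ on $\pi/W^2$, and hence by $-1$ on $A$. So
$$\gamma\longmapsto\tfrac12\,(\gamma\iota\gamma^{-1}\iota^{-1})\in A\otimes\mathbb Q_\ell$$
is a continuous cocycle on $\mathcal G$ that restricts to the natural map on $A$. Project it equivariantly to $\mathbb V\otimes\mathbb Q_\ell$. The resulting class $\tilde\nu$ pulls back to $\nu$ over $\mathbb C$.

By (Q7) and (2), the class $\mu$ on $\mathcal M^{\rm ct}_{g,\Lambda}$ is a multiple of $\rho_3^*\,q(\tilde\nu\cup\tilde\nu)$. So it vanishes on $T$. ∎

The next lemma is a form of the usual negativity lemma. We give a proof that needs no excellence.

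**Lemma 5.2.** *Let $R$ be a normal noetherian local domain, and let $Z\to\operatorname{Spec}R$ be projective and birational, with $Z$ integral. Let $E$ be an effective Cartier divisor on $Z$ whose image contains no prime of height at most one. If $E$ has non-negative degree on every curve in the closed fibre, then $E$ is empty.*

*Proof.* By birationality, the inverse of an ample line bundle on $Z$ has a nonzero section. So there is an effective Cartier divisor $D$ with $-D$ ample.

For each $m\ge1$, the divisor $mE-D$ is ample on the closed fibre, hence on $Z$. Thus $\mathcal O(r(mE-D))$ is globally generated for some $r\ge1$. Its sections are rational functions regular outside $E$. They are regular at all height one primes of $R$, so they lie in $R$. It follows that $r(D-mE)$ is effective.

If $E$ is nonempty, use (V) to choose a discrete valuation $v$ centred on $E$. Then $0<m\,v(E)\le v(D)$ for all $m$, which is impossible. ∎

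### 5.2. Proof of (ii)⇒(i)

As in §4, $S=\operatorname{Spec}R$ is strictly local. Condition (ii) implies that $G_K$ acts trivially on $H^1(C)$. By Lemma 4.3, it suffices to extend the moduli map to a morphism $S\to M_{g,n}$.

**The case $g\le1$.** The scheme $M_{g,n}$ is affine, and the map extends in codimension one. So it extends by normality.

**The case $g\ge2$, $n=0$.** Let $Z$ be as in §4. At any discrete valuation ring $O$ of $K$ containing $R$, the curve $C$ has stable reduction, by Theorem A(2). The reduction is of compact type by (Q2). By (V), $Z$ therefore lies over the compact type locus.

Let $T_1\subset Z_s$ be an integral curve. Apply (V) at its generic point to get a discrete valuation ring $O$ with residue field $F$, and a map $\operatorname{Spec}O\to\mathcal M_g^{\rm ct}$. The group $\pi_1(\operatorname{Spec}O)$ is a quotient of $G_K$. So $\rho_3$ is trivial on it, and hence on $G_F$.

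Spread the special fibre out over a smooth $\bar k$-variety with function field $F\bar k$. Restrict it to a smooth curve dominating $T_1$. After a finite cover and compactification, we obtain a map $T\to\mathcal M_g^{\rm ct}$ from a smooth proper curve. Its moduli map surjects onto $T_1$, and $\rho_3$ is trivial on $\pi_1(T)$. Lemma 5.1 and (Q6) give
$$\sum_h4h(g-h)\deg_T\delta_h=(8g+4)\deg_T\lambda\ \ge0.\tag{3}$$

A positive multiple of the boundary divisor $\sum_h h(g-h)\delta_h$ descends to an effective Cartier divisor on $\overline M_g$. Let $E$ be its pullback to $Z$. By (3) and good reduction in codimension one, $E$ satisfies the hypotheses of Lemma 5.2. So $E$ is empty, and $Z$ lies over $M_g$.

For any curve $T_1\subset Z_s$, equation (3) now gives $\deg_T\lambda=0$ for a smooth non-isotrivial family. This contradicts (Q6). So $Z_s$ is finite and $Z=S$, as required.

**The case $g\ge2$, $n>0$.** The hypotheses pass to curves obtained by forgetting marked points. So the underlying curve has a smooth proper model $\mathcal C/R$. Let $Y$ be its closed fibre. We show that each marked point $x$ extends to a section.

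If it does not, its closure in $\mathcal C$ is not finite over $R$, and so contains $Y$. By (V), there is a discrete valuation ring $O$, with residue field $F$ finitely generated over $k$, at which $x$ specializes to the generic point of $Y$. Let $\pi'$ be the pro-$\ell$ fundamental group of the once-punctured curve.

The smooth pointed curve $(\mathcal C_O,x)$ has trivial monodromy in $\operatorname{Out}(\pi'/W^3)$, and so does its special fibre. The map $G_F\to\pi_1(Y)$ has open image. Hence the family $Y\times Y\to Y$, marked by the diagonal, has finite monodromy in $\operatorname{Out}(\pi'/W^3)$.

This monodromy can be computed by lifting $Y$ to characteristic zero, where it is the point-pushing action. Let $\omega\in\Lambda^2\mathbb H$ be the symplectic class. Pushing along a loop of homology class $a$ has Johnson invariant $\pm\,\omega\wedge a$ [Jo]. This is the homomorphism
$$y\longmapsto\pm\,a\wedge y\pm\langle a,y\rangle\,\omega .$$
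Inner automorphisms give the homomorphisms $y\mapsto u\wedge y$. Since $g\geq2$, the class $\omega$ is not decomposable. So for $a\ne0$ the push has infinite order in $\operatorname{Out}(\pi'/W^3)$, a contradiction.

Thus all marked points extend to sections. The locus where two of them meet is a Cartier divisor on $S$ with no codimension one point, so it is empty. This proves (i).

### 5.3. Sharpness

Let $g\ge3$ and $n=0$. Over $\mathbb C$, let $S$ be the Stein factorization of the proper Torelli map $\mathcal M_g^{\rm ct}[\ell^2]\to\mathcal A_g[\ell^2]$, with symplectic level $\ell^2$ structures. It is a normal variety containing $\mathcal M_g[\ell^2]$ as a dense open subset.

Every boundary divisor is contracted, because the attaching point on a component of genus at least $2$ can move without changing the Jacobian. So the universal curve has good reduction in codimension one on $S$. Its Jacobian extends over $S$, so every $I_s$ acts trivially on $\pi/W^2$. But the curve does not extend smoothly, since the polarized Jacobians over the boundary are decomposable. Thus $W^3$ cannot be replaced by $W^2$. This completes the proof of Theorem B. ∎

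The hypothesis in codimension one cannot be dropped either. An unmarked curve acquiring one separating node over a discrete valuation ring satisfies (ii) and (iii), but not (i).
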